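\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\policy}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\title{The optimal bounded regret in stochastic multi-armed bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, on every Gaussian problem and with sharp leading constants, the smallest regret that can be guaranteed uniformly over time when the optimal mean is known. It is governed by the number of optimal arms and by an entropy of the gaps, and the entropy has to be paid even if the means are known up to a permutation. A single policy, valid for sub-Gaussian rewards and using no information on the gaps, attains this value up to lower order terms and one term $\log\log(1/\Delta)/\Delta$ for the smallest gap $\Delta$. That term is unavoidable. With two arms, the minimax value of $\Delta R_n$ is asymptotic to $\log\log n$.
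\end{abstract}

\section{Introduction}

We consider the stochastic multi-armed bandit problem of \cite{Rob52}. Arm $i\in\{1,\dots,K\}$ produces i.i.d.\ rewards $Y^{(i)}_1,Y^{(i)}_2,\dots$ with distribution $\nu_i$ and mean $\mu^{(i)}$. In each round a \emph{policy} selects one arm, possibly at random, on the basis of the rewards seen so far. Write $\mu^{(\star)}=\max_i\mu^{(i)}$ and $\Delta_i=\mu^{(\star)}-\mu^{(i)}$, and let $\Delta$ be the smallest positive gap. If $N_i$ is the number of pulls of arm $i$ in the first $n$ rounds, the \emph{regret} is
\[
R_n=\sum_i\Delta_i\,\E N_i .
\]
We allow $n=\infty$, so that $R_\infty=\sup_nR_n$.

In general the regret grows like $\log n$ \cite{LR85}, but it can be kept bounded when $\mu^{(\star)}$ is known \cite{LR84book}. Bubeck, Perchet and Rigollet \cite{BPR13} asked how this bound depends on the gaps. Given $\mu^{(\star)}$ and a number $0<\eps\le\Delta$, their main theorem provides a regret of order $\sum_i\Delta_i^{-1}\log(2\Delta_i/\eps)\log\log(4/\eps)$ for gaps at most one. Here we find the optimal dependence.

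\subsection{Contributions}

The \emph{scale} of $x>0$ is the integer $k(x)=k$ such that $2^{-k}<x\le2^{1-k}$. Let $m$ be the number of optimal arms. With sums over suboptimal arms and occupied scales, define
\[
H=\sum_i\frac1{\Delta_i},\qquad H_k=\sum_{i:\,k(\Delta_i)=k}\frac1{\Delta_i},\qquad
\Phi=\sum_i\Delta_i+2\sum_kH_k\log\frac H{H_k}.
\]
The last sum is $H$ times the entropy of the distribution $(H_k/H)_k$.

Our benchmark is an agent who knows the problem up to a permutation of the arms. For a problem $\nu$ with unit-variance Gaussian arms, let $R_n^\star(\nu)$ be the infimum, over all policies, of the regret averaged over the $K!$ relabellings of $\nu$. The policy may depend on $\nu$ and $n$. We prove in Theorem~\ref{th:main} that
\begin{equation}\label{eq:intro1}
R_\infty^\star(\nu)=\frac{\Phi+O\big(H\log(2+\Phi/H)\big)}{m+1}
\qquad\text{and}\qquad R^\star_\infty(\nu)\asymp\frac{\Phi+H}{m+1},
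\end{equation}
with absolute constants and no restriction on $K$, $m$ or the gaps. For example, take one optimal arm and $2^{L-k}$ arms of gap $2^{-k}$ for $k=1,\dots,L$. Then $R_\infty^\star\sim H\log\log K$ as $L\to\infty$. The rate $1/\Delta$ for two arms with known means \cite{BPR13} therefore does not extend to $\sum_i1/\Delta_i$.

How much is lost if the gaps are unknown? For $\eps\ge0$ let
\[
\ell_\eps(x)=\log\big(2+\min\{|\log x|,\,|\log(x/\eps)|\}\big),
\]
where the second term of the minimum is omitted if $\eps=0$. In Section~\ref{sec:adaptive} we construct, for each $\eta\in(0,1/4]$, a policy that uses only $\mu^{(\star)}$, $\eta$ and $\eps$, and that satisfies on every sub-Gaussian problem
\begin{equation}\label{eq:intro2}
R_\infty\le\frac{(1+C\eta)\Phi+C\eta^{-2}H}{m+1}+C\,\frac{\ell_\eps(\Delta)}{\Delta}.
\end{equation}
The parameter $\eps$ is only a hint. It need not be smaller than $\Delta$, and one may take $\eps=0$. Adaptation thus costs a single iterated logarithm, charged to the smallest gap alone.

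Theorem~\ref{th:two} shows that this cost cannot be removed. It also shows that, with two arms, the minimax value of $\Delta R_n$ is asymptotic to $\log\log n$. Finally, Theorem~\ref{th:finite} determines $R_n^\star(\nu)$ up to absolute constants at every finite horizon. We do not know whether one policy can adapt to this finite-horizon benchmark.

\subsection{Related works}

Bounded regret goes back to Lai and Robbins \cite{LR84,LR84book}, whose policies rely on sequential likelihood ratio tests. To our knowledge, the best quantitative bounds since \cite{BPR13} are the following two. Given $\mu^{(\star)}$ and $\eps\le\Delta$, Bubeck and Liu \cite{BL13} obtain $\sum_i\{\Delta_i+(80+\log(\Delta_i/\eps))/\Delta_i\}$. Given $\mu^{(\star)}$ alone, Garivier, M\'enard and Stoltz \cite[Appendix C]{GMS19} obtain a bound of order $\sum_i\log(1/\Delta_i)/\Delta_i$ for small gaps. Corollary~\ref{cor} already replaces both logarithms by iterated logarithms. On the other side, Theorem~8 of \cite{BPR13} asserts that $\Delta R_n$ must reach order $\log n$ when only $\mu^{(\star)}$ is known. Its authors later reported that the proof is incorrect and left the statement open. Our upper bounds show that it is false.

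Iterated logarithms are classical for tests of power one \cite{Far64,RS74} and in best-arm identification \cite{JMNB14}. For the latter problem, Chen and Li \cite{CL16} introduced a \emph{gap entropy}, with weights $\Delta_i^{-2}$, and conjectured that it determines the sample complexity. After progress by Chen, Li and Qiao \cite{CLQ17}, this was proved by Aronow, Kallus and Lopatto \cite{AKL26} and by Yao, Zhao and Zhou \cite{YZZ26}. These are the works closest to ours, and \eqref{eq:intro1}--\eqref{eq:intro2} have the same shape as their results. They bound the number of samples, up to constant factors, for algorithms that are correct on every problem with a unique best arm. Our lower bound concerns regret, constrains the policy on no other problem, allows several optimal arms and has sharp constants.

Several ingredients are borrowed. Testing the arms one at a time is familiar from \cite{LR84book,CK14}. Exponential tests weighted by the complexity of each scale appear in \cite{AKL26}, and coding a symbol by its rank in an adaptive list is an idea from data compression \cite{BSTW86}. The outline of our lower bounds (windows of sample sizes, a count of scales, then Gibbs' inequality) follows \cite{Far64,CLQ17,AKL26,YZZ26}, and exchanges of arms are used in \cite{SJR17}. The comparison law of \cite{AKL26,YZZ26} modifies two arms and pays for both, which loses a constant factor. The main new step here, Lemma~\ref{lem:count}, avoids this loss by hiding one arm in an exchangeable block of nearly optimal arms.

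\subsection{Basic assumptions}

We take $\mu^{(\star)}=0$ and assume that some arm is suboptimal. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Rewards are sub-Gaussian: $\E e^{\lambda(Y^{(i)}_1-\mu^{(i)})}\le e^{\lambda^2/2}$ for all real $\lambda$. In particular their variance is at most one. If $S_r$ is the sum of $r$ rewards from an arm with mean $\mu$, Ville's maximal inequality gives, for all real $\lambda$ and $b$,
\begin{equation}\label{eq:ville}
\P\big(\exists r\ge1:\ \lambda(S_r-r\mu)-r\lambda^2/2\ge b\big)\le e^{-b}.
\end{equation}
We also use Lorden's bound \cite{Lor70}, combined with Wald's identity. A random walk with i.i.d.\ steps $\xi$ of mean $d>0$ reaches a level $b>0$ in expected time at most $b/d+\E\xi^2/d^2$.

\section{The case of fixed weights}\label{sec:fixed}

Our basic policy stays with an arm until a sequential test rejects it. The error probability of the test is divided among the scales according to weights $p_k$. Fix $\eta\in(0,1/2]$, and let $q=\lceil1/\eta\rceil$ and $\Lambda_k=\{2^{-k}(1+j/q):0\le j<q\}$.

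\policy{\textbf{Policy 1.} Order the arms uniformly at random and visit them cyclically in that order. In each visit:
\begin{itemize}
\item[(1)] Choose weights $p_k\ge0$, $k\in\mathbb Z$, with $\sum_kp_k\le1$. They may depend on the past.
\item[(2)] Pull the arm repeatedly. Let $S_r$ be the sum of the first $r$ rewards of this visit.
\item[(3)] End the visit at the first $r$ such that, for some $k$ and some $\lambda\in\Lambda_k$,
\[
-\lambda S_r-r\lambda^2/2\ \ge\ \log\frac q{\eta p_k}.
\]
\end{itemize}}

\begin{theorem}\label{th:fixed}
If $p_k\ge\bar p_k$ in every visit, for deterministic numbers $\bar p_k$, then Policy 1 satisfies
\[
R_\infty\le\frac1{(1-\eta)^2(m+1)}\sum_{i:\Delta_i>0}\Big\{\Delta_i+\frac2{\Delta_i}\log\frac{15}{\eta^2\bar p_{k(\Delta_i)}}\Big\}.
\]
\end{theorem}

We may assume that each visit reads a fresh i.i.d.\ sequence of rewards, so that $S_r$ is defined for all $r$. Let $F_v$ be the number of visits to optimal arms that precede visit $v$.

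\begin{lemma}\label{lem:visits}
For each suboptimal arm $i$, the expected number of visits to $i$ is at most $\frac{1+\eta}{(1-\eta)(m+1)}$, and the expected sum of $F_v$ over these visits is at most $\frac4{m+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ville} and a union bound, a visit to an optimal arm ends with conditional probability at most $\eta$. The number $j$ of optimal arms placed before $i$ is uniform on $\{0,\dots,m\}$. The $(h+1)$-th visit to $i$ has $F_v=hm+j$, and given the order it takes place with probability at most $\eta^{hm+j}$. Zero has one representation as $hm+j$, and each positive integer has at most two. The two expectations are therefore at most $(1+2\sum_{l\ge1}\eta^l)/(m+1)$ and $2\sum_{l\ge1}l\eta^l/(m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Consider a visit to an arm with gap $x>0$ and scale $k$. There is $\lambda\in\Lambda_k$ with $\lambda\le x\le(1+\eta)\lambda$. The steps $-\lambda Y-\lambda^2/2$ have variance at most $\lambda^2$ and mean
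\begin{equation}\label{eq:drift}
d=\lambda x-\lambda^2/2\ \ge\ \max\{\lambda^2/2,\ (1-\eta^2)x^2/2\}.
\end{equation}
Put $b=\log(q/(\eta p_k))$. By Lorden's bound and $q\le2/\eta$, the length $\tau$ of the visit satisfies
\begin{equation}\label{eq:length}
\E[\tau\mid\text{past}]\le1+\frac{b+2}d\le1+\frac2{(1-\eta^2)x^2}\log\frac{15}{\eta^2p_k}.
\end{equation}
Multiply by $x$ and apply Lemma~\ref{lem:visits}.
\end{proof}

Two choices of weights are of interest. The first is $H_k/H$. The second requires no knowledge of the problem. Let $d_k=\min\{|k|,|k-k(\eps)|\}$, with $d_k=|k|$ if $\eps=0$, and set
\[
\pi_k=\frac\eta{4(1+\eta)}(1+d_k)^{-1-\eta}.
\]
Since $\sum_{j\ge1}j^{-1-\eta}\le1+1/\eta$, these weights sum to at most one. Moreover,
\begin{equation}\label{eq:dk}
\log(1+d_{k(x)})\le\ell_\eps(x)+\log2 .
\end{equation}

\begin{corollary}\label{cor}
With $p_k=H_k/H$ and $\eta=1/(2+\Phi/H)$, Policy 1 satisfies
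\begin{equation}\label{eq:oracle}
(m+1)R_\infty\le\Phi+CH\log(2+\Phi/H).
\end{equation}
With any $\eta\in(0,1/2]$ and any weights $p_k\ge\pi_k/2$, it satisfies
\begin{equation}\label{eq:loglog}
R_\infty\le\frac{1+C\eta}{m+1}\sum_{i:\Delta_i>0}\Big\{\Delta_i+\frac{2\ell_\eps(\Delta_i)+C\log(1/\eta)}{\Delta_i}\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:fixed} with $(1-\eta)^{-2}\le1+6\eta$. Use $\eta\Phi\le H$ for \eqref{eq:oracle}, and \eqref{eq:dk} for \eqref{eq:loglog}.
\end{proof}

The first bound needs the gaps, and the second charges an iterated logarithm to every arm. The next section removes both drawbacks.

\section{A policy that learns the weights}\label{sec:adaptive}

A completed visit gives an estimate of the gap of the rejected arm, and these estimates can be used to approximate the $H_k$. Normalizing them would be unsafe, because one false rejection of an optimal arm can produce an arbitrarily small estimated gap. We use only their ranks, which such a rejection shifts by at most three.

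\policy{\textbf{Policy 2.} Keep a score $w_k$ for each $k\in\mathbb Z$, initially zero, and run Policy 1 as follows.
\begin{itemize}
\item[(1)] Before a visit, rank the scales with positive score by decreasing score, breaking ties arbitrarily. Let $\rho_k$ be the rank of $k$, with $\rho_k=\infty$ if $w_k=0$. Use the weights
\[
p_k=\frac{\pi_k}2+\frac\eta{2(1+\eta)}\,\rho_k^{-1-\eta}.
\]
\item[(2)] After a visit of length $\tau$, let $\hat x=-S_\tau/\tau>0$. Add $2^k$ to $w_k$ for each of the three scales $k$ with $|k-k(\hat x)|\le1$.
\end{itemize}}

\begin{theorem}\label{th:adaptive}
For all $\eta\in(0,1/4]$ and $\eps\ge0$, Policy 2 satisfies \eqref{eq:loglog} and
\[
R_\infty\le\frac{(1+C\eta)\Phi+C\eta^{-2}H}{m+1}+C\,\frac{\ell_\eps(\Delta)}\Delta .
\]
\end{theorem}

Suppose that the optimal arm is unique and that $\eps$ is of order $\Delta$. Then the last term is $O(H)$, and by \eqref{eq:intro1} Policy 2 with $\eta=1/4$ is optimal up to a constant factor on every such Gaussian problem.

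\begin{proof}
The weights sum to at most one and $p_k\ge\pi_k/2$, so \eqref{eq:loglog} holds. From now on $v$ ranges over the visits to suboptimal arms. Let $x_v$, $k_v$ and $\tau_v$ be the gap, its scale and the length of the visit, and let $b_v=\log(q/(\eta p_{k_v}))$.

\emph{Step 1: the cost of a visit.} Let $\sigma_v$ be the last $r$ such that $|S_r/r+x_v|>\eta x_v$, or zero if there is none. By \eqref{eq:ville} with $\lambda=\pm\eta x_v$, the conditional probability that $\sigma_v\ge r$ is at most $2e^{-r\eta^2x_v^2/2}$. Hence
\begin{equation}\label{eq:sigma}
\E[\sigma_v\mid\text{past}]\le4/(\eta x_v)^2 .
\end{equation}
Call the visit \emph{accurate} if $\tau_v>\sigma_v$. Take $\lambda$ as in \eqref{eq:drift}. For $r>\sigma_v$,
\[
-\lambda S_r-r\lambda^2/2\ge r(d-\eta x_v^2)\ge r(1-3\eta)x_v^2/2 .
\]
If $\tau_v-1>\sigma_v$, the left side is smaller than $b_v$ at $r=\tau_v-1$. So in all cases
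\begin{equation}\label{eq:cost}
x_v\tau_v\le x_v+x_v\sigma_v+\frac2{1-3\eta}\cdot\frac{b_v}{x_v}\,\one\{v\text{ is accurate}\}.
\end{equation}

\emph{Step 2: the scores.} A visit adds at most $7/\hat x$ to the total score. If it is accurate, then $x_v/2\le\hat x\le2x_v$, and in particular it adds $2^{k_v}$ to $w_{k_v}$. If it is not, let $\lambda$ be the value that ended it. All thresholds exceed one, so $-S_{\tau_v}\ge1/\lambda+\tau_v\lambda/2\ge\sqrt{\tau_v}$, and $1/\hat x\le\sqrt{\tau_v}\le\sqrt{\sigma_v}$. By \eqref{eq:sigma}, visit $v$ thus adds at most $C/(\eta x_v)$ in conditional expectation. Let $U$ be the total score ever added by visits to suboptimal arms. Lemma~\ref{lem:visits} gives
\begin{equation}\label{eq:U}
\E U\le\frac{CH}{\eta(m+1)} .
\end{equation}

\emph{Step 3: the thresholds.} Let $v$ be the $(j+1)$-th accurate visit with $k_v=k$, where $j\ge1$. When it starts, $w_k\ge j2^k$, so $U\ge j2^k$. At most $3F_v$ scales have received anything from optimal arms. At most $U/(j2^k)$ of the others have a score of $j2^k$ or more. Hence $\rho_k\le(1+3F_v)U/(j2^k)$, and
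\[
\log\rho_k\le3F_v+\log\frac H{H_k}+\log_+\frac{y_k}j,\qquad\text{where }y_k=\frac{UH_k}{2^kH}.
\]
Also $b_v\le(1+\eta)\log\rho_k+C\log(1/\eta)$ and $1/x_v\le2^k$. Since $y^j/j!\le e^y$, we have $\sum_{j\ge1}\log_+(y/j)\le y$. Therefore
\[
\sum_k2^k\sum_{j\ge1}\log_+(y_k/j)\le\sum_k2^ky_k=U .
\]
For the first accurate visit with $k_v=k$, we use instead $b_v\le2\log(1+d_k)+C\log(1/\eta)$. Put $k^*=k(\Delta)$. Since $1+d_{k^*-j}\le(1+j)(1+d_{k^*})$, inequality \eqref{eq:dk} gives
\[
\sum_{k\le k^*}2^k\log(1+d_k)\le C\ell_\eps(\Delta)/\Delta .
\]
Altogether,
\[
\sum_{v\text{ accurate}}\frac{b_v}{x_v}\le\sum_v\frac{(1+\eta)\log(H/H_{k_v})+4F_v+C\log(1/\eta)}{x_v}+2U+C\,\frac{\ell_\eps(\Delta)}\Delta .
\]
Insert this in the sum of \eqref{eq:cost} over $v$. Taking expectations with \eqref{eq:sigma}, \eqref{eq:U} and Lemma~\ref{lem:visits} completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:LB}

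We prove three lower bounds. The first gives the price of not knowing the gap with two arms. The second and third concern an agent who knows the problem up to a permutation, at an infinite and at a finite horizon. All rewards in this section are Gaussian with variance one.

Call a policy \emph{symmetric} if it starts by relabelling the arms uniformly at random. This operation replaces the regret by its average over relabellings, so it suffices to consider symmetric policies. For such a policy, permuting the arms of the environment permutes the trajectory in law.

We will compare the laws $P$ and $Q$ of the trajectory in two environments, whose means may depend on the past. To \emph{stop at the $s$-th selection} of an arm means to stop just before its $s$-th reward is seen. If this selection never occurs, the whole trajectory is kept. Let $V$ be the sum, over the observed rewards, of the squared difference between the two means. It is bounded in all our applications. The Gaussian likelihood ratio is $dQ/dP=e^{Z-V/2}$, where $Z$ is the terminal value of a $P$-martingale, and
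\[
\KL(P,Q)=\tfrac12\E_PV,\qquad\E_Pe^{aZ-a^2V/2}=1\quad\text{for all real }a.
\]
Let $f$ be a $[0,1]$-valued function of the stopped trajectory, and put $\alpha=\E_Pf$ and $\beta=\E_Qf$. Data processing \cite[Lemma 1]{GMS19} bounds $\KL(P,Q)$ below by the divergence between Bernoulli laws with parameters $\alpha$ and $\beta$. That divergence is at least $\alpha\log(\alpha/\beta)-\alpha+\beta$. Consequently
\begin{equation}\label{eq:dp}
\beta\ge\alpha\,e^{-1-\KL(P,Q)/\alpha},\qquad|\sqrt\alpha-\sqrt\beta|\le\sqrt{\KL(P,Q)} .
\end{equation}
The second inequality implies $\alpha\le2\beta+2\KL(P,Q)$ and $\beta\le2\alpha+2\KL(P,Q)$.

Below, $\theta\in(0,1]$, and in the proofs $u$ exceeds a sufficiently large absolute constant. The following lemma is needed because $\theta$ can be arbitrarily small.

\begin{lemma}\label{lem:small}
If $V\le2u^{-4}$ and $\KL(P,Q)\le u^2\theta$, then $Q(A)\le e^{1/u}P(A)+\theta/u$ for every event $A$ of the stopped trajectory.
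\end{lemma}

\begin{proof}
Let $a=u^2/2$, so that $a^2V\le1/2$. We have
\[
\E_P\big[(\cosh(aZ)-1)e^{-a^2V/2}\big]=\E_P\big[1-e^{-a^2V/2}\big]\le a^2\KL(P,Q),
\]
and therefore $\E_P[\cosh(aZ)-1]\le u^6\theta/2$. If $Z\le1/u$, then $dQ/dP\le e^{1/u}$. Otherwise $aZ>u/2$, and $dQ/dP\le e^{aZ/2}\le4e^{-u/4}(\cosh(aZ)-1)$. Hence $Q(A)\le e^{1/u}P(A)+2u^6e^{-u/4}\theta$.
\end{proof}

For a suboptimal arm $i$ of a problem $\nu$, define
\[
\kappa_i=\frac{\Delta_i^2\,\E_\nu N_i}{2\theta},\qquad s_i=\lceil u^{-4}\Delta_i^{-2}\rceil,\qquad s_i'=\lceil u^2\Delta_i^{-2}\rceil,\qquad W_i=[s_i,s_i').
\]
We call $W_i$ the \emph{window} of the arm. For gaps in distinct scales, an integer belongs to at most $C\log u$ of the windows. Call arm $i$ \emph{cheap} if $\kappa_i\le u$. By Markov's inequality, a cheap arm satisfies
\begin{equation}\label{eq:markov}
\P_\nu(N_i\ge s_i)\le2u^5\theta,\qquad\P_\nu(N_i\ge s_i')\le2\theta/u .
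\end{equation}
Let $\nu^i$ denote the problem obtained from $\nu$ by raising the mean of arm $i$ to zero.

\begin{lemma}\label{lem:window}
If arm $i$ is cheap and $\P_{\nu^i}(N_i\ge s_i)\ge\theta$, then $\P_\nu(N_i\in W_i)\ge(1-4/u)\theta$.
\end{lemma}

\begin{proof}
Compare $P=\P_\nu$ and $Q=\P_{\nu^i}$, stopped at the $s_i$-th selection of $i$. Then $V\le u^{-4}$ and $\KL(P,Q)\le u\theta$. Lemma~\ref{lem:small} gives $\P_\nu(N_i\ge s_i)\ge(1-2/u)\theta$. Conclude with \eqref{eq:markov}.
\end{proof}

Our first lower bound says that a two-armed policy can do well on only a few scales.

\begin{theorem}\label{th:two}
For a given policy, let $\bar R_n(\Delta)$ be the larger of its regrets on $\cN(0,1)\otimes\cN(-\Delta,1)$ and on $\cN(-\Delta,1)\otimes\cN(0,1)$. For all $n\le\infty$ and $u\ge2$, the gaps $\Delta\ge n^{-1/2}$ with $\Delta\bar R_n(\Delta)\le u$ lie in at most $Ce^u\log u$ scales. Moreover, as $n\to\infty$,
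\[
\inf_{\text{policies}}\ \sup_{0<\Delta\le1}\Delta\bar R_n(\Delta)=\log\log n+O(\log\log\log n).
\]
\end{theorem}

The gaps $\Delta\ge\eps$ with $\ell_\eps(\Delta)\le u$ fill at least $ce^u$ scales. On all but a vanishing fraction of them, any policy must have $\Delta\bar R_\infty(\Delta)\ge u-2\log\log u$. So the last term of Theorem~\ref{th:adaptive} is necessary, and for two arms the leading constant in \eqref{eq:loglog} is sharp as $\eta\to0$.

\begin{proof}
We may take $u$ large and the policy symmetric. Let arm 2 have gap $\Delta$ as in the statement, and let $\theta=1/2$, so that this arm is cheap. Let $Q$ be the law when both means are zero. Since $2(s_2-1)<n$, some arm is pulled $s_2$ times, and $Q(N_2\ge s_2)\ge1/2$ by symmetry. Lemma~\ref{lem:window} thus applies. Stopping at the $s_2'$-th selection of arm 2 and using \eqref{eq:dp}, we obtain
\[
Q(N_2\in W_2)\ge c\exp\Big(-\frac u{1-4/u}\Big)\ge ce^{-u}.
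\]
The law $Q$ does not depend on $\Delta$. Summing over one such gap in each scale proves the first claim.

The interval $[n^{-1/2},1]$ meets at least $\frac12\log_2n$ scales, which gives the lower bound in the second claim. For the upper bound, use $\Delta R_n\le n\Delta^2\le1$ if $\Delta\le n^{-1/2}$. Otherwise use \eqref{eq:loglog} with $\eps=0$ and $\eta=1/\log\log n$.
\end{proof}

We now turn to our main result.

\begin{theorem}\label{th:main}
For every Gaussian problem $\nu$,
\[
\big|(m+1)R_\infty^\star(\nu)-\Phi\big|\le CH\log(2+\Phi/H)\qquad\text{and}\qquad(m+1)R^\star_\infty(\nu)\ge2H .
\]
In particular, $R_\infty^\star(\nu)\asymp(\Phi+H)/(m+1)$.
\end{theorem}

The upper bound is \eqref{eq:oracle}. For the lower bound, fix a symmetric policy with $R_\infty<\infty$ on $\nu$, and take $n=\infty$ and $\theta=1/(m+1)$. We first claim that, for every suboptimal arm $i$,
\begin{equation}\label{eq:theta}
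\P_{\nu^i}(N_i\ge s)\ge\theta\qquad\text{for all integers }s\ge1 .
\end{equation}
Under $\nu$, some optimal arm is almost surely pulled infinitely often. The laws under $\nu$ and $\nu^i$, stopped at the $s$-th selection of $i$, are equivalent. So under $\nu^i$ one of the $m+1$ arms with mean zero is almost surely selected $s$ times. Each of them is equally likely to be the first, which proves \eqref{eq:theta}.

For $s=1$ the event does not depend on the mean of arm $i$, so $\E_\nu N_i\ge\theta$. As $s\to\infty$ we have $\P_\nu(N_i\ge s)\to0$, and the second inequality in \eqref{eq:dp} gives $\theta\kappa_i\ge\theta$. Thus
\begin{equation}\label{eq:basic}
\kappa_i\ge\max\{1,\Delta_i^2/2\}.
\end{equation}

The proof of Theorem~\ref{th:two} cannot be repeated as it stands, because $\nu^i$ now depends on $i$. We show instead that the number of pulls of one fixed, nearly optimal arm has a fair chance of ending in the window of each cheap arm.

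\begin{lemma}\label{lem:count}
The cheap arms lie in at most $Cu^8e^u$ scales.
\end{lemma}

\begin{proof}
Let $M=\lceil u^8e^u\rceil$. We may assume $K>M$. Let $S$ be a set of $M$ arms with the smallest gaps, zero gaps included, and let $\delta$ be the largest gap in $S$. Discard the scales that contain a gap of $S$ or meet $[\delta,e^{4u}\delta]$. There are at most $M+Cu$ of them. Form a set $\mathcal I$ by taking one cheap arm from each remaining scale that has one. Every $i\in\mathcal I$ satisfies $i\notin S$ and $\Delta_i>e^{4u}\delta$. It remains to bound $|\mathcal I|$.

\emph{Step 1: an exchangeable block.} Put $\bar s=\max_{i\in\mathcal I}s_i'$. Let $\delta_1,\dots,\delta_M$ be the gaps of $S$ in uniformly random order, and let $\delta_{M+1}=0$. For a set $S'$ equal to $S$ or to some $S\cup\{i\}$, define an environment $\mathcal E(S')$ as follows.
\begin{itemize}
\item Arms outside $S'$ are as in $\nu$.
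\item Each arm of $S'$ has mean zero on its first $\bar s-1$ pulls.
\item The $r$-th arm of $S'$ to be selected $\bar s$ times has mean $-\delta_r$ from that pull on.
\end{itemize}
The law of the trajectory in $\mathcal E(S')$ is invariant under permutations of $S'$.

Let $P$ be the law in $\mathcal E(S)$. It is also obtained from $\nu$ by shuffling the gaps of $S$ uniformly, and then setting these means to zero for $\bar s-1$ pulls. The shuffle does not affect the law of $N_i$ for $i\notin S$. By Pinsker's inequality, the laws of $N_i$ under $\P_\nu$ and $P$ are therefore within total variation distance
\[
\tfrac12\delta\sqrt{M(\bar s-1)}\le\theta/u^2 .
\]
To check this bound, note that it is trivial if $\delta=0$. If $\delta>0$, then $m+1\le M\le e^{2u}$ and $(\bar s-1)\delta^2\le u^2e^{-8u}$.

Together with \eqref{eq:markov}, \eqref{eq:theta} and Lemma~\ref{lem:window}, this gives, for $i\in\mathcal I$,
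\begin{equation}\label{eq:hybrid}
\begin{gathered}
P(N_i\in W_i)\ge(1-5/u)\theta,\qquad P(N_i\ge s_i)\le3u^5\theta,\qquad P(N_i\ge s_i')\le3\theta/u,\\
\tfrac12\Delta_i^2\,\E_P\min\{N_i,s_i'-1\}\le(u+1)\theta .
\end{gathered}
\end{equation}

\emph{Step 2: one window.} Fix $i\in\mathcal I$, and let $Q$ be the law in $\mathcal E(S\cup\{i\})$. Until the $s_i'$-th selection of $i$, the two environments differ only in the mean of arm $i$. On the trajectory stopped there, $\KL(P,Q)\le(u+1)\theta$. For $j\in S\cup\{i\}$ let
\[
L_j=\exp\Big(-\Delta_i\sum_{r\le N_j}Y^{(j)}_r-\frac{N_j\Delta_i^2}2\Big)\quad\text{if }N_j<s_i',\qquad L_j=0\quad\text{otherwise},
\]
and let $\bar L$ be the average of these $M+1$ variables. For every nonnegative function $f$ of the trajectory, $\E_P[f;\,N_i<s_i']=\E_Q[fL_i]$. If $f$ is invariant under permutations of $S\cup\{i\}$, the symmetry of $Q$ yields
\begin{equation}\label{eq:key}
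\E_P[f;\,N_i<s_i']=\E_Q[f\bar L].
\end{equation}

We first show that $\bar L$ is rarely small. The event $B=\{L_i<1/2\}$ is determined by the stopped trajectory, and $P(B)\le3\theta/u+Q(B)/2$. By \eqref{eq:dp},
\[
\sqrt{Q(B)}\le\sqrt{Q(B)/2}+\sqrt{3\theta/u}+\sqrt{(u+1)\theta},
\]
so $Q(B)\le Cu\theta$. If $\bar L<u^{-2}$, then at least half of the $L_j$ are below $1/2$. By symmetry and Markov's inequality, $Q(\bar L<u^{-2})\le2Q(B)$. Now \eqref{eq:key} gives
\[
P(N_i<s_i',\ \bar L<u^{-2})=\E_Q[\bar L;\,\bar L<u^{-2}]\le C\theta/u .
\]
The event $E=\{N_i\in W_i,\ \bar L\ge u^{-2}\}$ therefore has $P(E)\ge(1-C/u)\theta$. It is determined by the stopped trajectory, so \eqref{eq:dp} implies
\begin{equation}\label{eq:QE}
Q(E)\ge c\theta\exp\Big(-\frac{u+1}{1-C/u}\Big)\ge c\theta e^{-u}.
\end{equation}

Let $X$ be the fraction of the arms $j\in S\cup\{i\}$ with $N_j\in W_i$. Fix an arm $j\in S$. By the symmetry of $Q$, then \eqref{eq:key}, and then the symmetry of $P$ on $S$ together with \eqref{eq:hybrid},
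\[
Q(E)=\E_Q[X;\,\bar L\ge u^{-2}]\le u^2\E_Q[X\bar L]\le u^2\E_PX\le u^2P(N_j\in W_i)+\frac{3u^7\theta}M .
\]
The last term is at most $3\theta e^{-u}/u$. Comparing with \eqref{eq:QE}, we obtain
\begin{equation}\label{eq:catch}
P(N_j\in W_i)\ge c\theta u^{-2}e^{-u}\qquad\text{for every }i\in\mathcal I .
\end{equation}

\emph{Step 3: counting windows.} Now let $i$ be the arm of $\mathcal I$ with the largest gap, and let $Q$ be as in Step 2. Let $A$ be the event that $j$ is selected $s_i$ times before $i$ is. Both $A$ and $\{N_i\ge s_i\}$ are determined by the stopped trajectory. By \eqref{eq:dp} and \eqref{eq:hybrid},
\[
Q(A)\le Q(N_j\ge s_i)=Q(N_i\ge s_i)\le Cu^5\theta .
\]
A second use of \eqref{eq:dp} gives $P(N_j\ge s_i)\le P(A)+P(N_i\ge s_i)\le Cu^5\theta$. All windows of $\mathcal I$ lie in $[s_i,\infty)$, and they overlap at most $C\log u$ times. Summing \eqref{eq:catch} yields $|\mathcal I|\le Cu^7e^u\log u$.
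\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\bar\kappa=H^{-1}\sum_i\kappa_i/\Delta_i$, so that $(m+1)R_\infty=2H\bar\kappa$. By \eqref{eq:basic}, $\bar\kappa\ge1$, which proves the second inequality.

For an occupied scale $k$, let $\kappa(k)$ be the smallest $\kappa_i$ in that scale. Define
\[
z_k=e^{-\kappa(k)}(2+\kappa(k))^{-10}\quad\text{if }k\ge1,\qquad z_k=2^{k-1}\quad\text{if }k\le0 .
\]
Grouping the scales by the integer part of $\kappa(k)$ and applying Lemma~\ref{lem:count} gives $\sum_kz_k\le C$. Every arm $i$ of scale $k$ satisfies
\[
\log(1/z_k)\le\kappa_i-\Delta_i^2/2+1/2+10\log(2+\kappa_i).
\]
For $k\ge1$ this holds because $\Delta_i\le1$. For $k\le0$ it follows from \eqref{eq:basic} and $1/z_k\le2\Delta_i\le2+\Delta_i^2/2$. By the inequalities of Gibbs and Jensen,
\[
\sum_kH_k\log\frac H{H_k}\le\sum_kH_k\log\frac1{z_k}+CH\le H\bar\kappa-\frac12\sum_i\Delta_i+10H\log(2+\bar\kappa)+CH .
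\]
That is, $\Phi\le2H\bar\kappa+CH\log(2+\bar\kappa)$. If $2H\bar\kappa\ge\Phi$ there is nothing to prove. Otherwise $\bar\kappa\le\Phi/H$, and $2H\bar\kappa\ge\Phi-CH\log(2+\Phi/H)$.
\end{proof}

At a finite horizon it may be better to settle for a nearly optimal arm. For $\gamma\ge0$, let $m(\gamma)$ be the number of arms with $\Delta_i\le\gamma$. Let $H(\gamma)$, $H_k(\gamma)$ and $\Phi(\gamma)$ be computed from the arms with $\Delta_i>\gamma$ only, empty sums being zero. The proof of our last result is in the appendix.

\begin{theorem}\label{th:finite}
For every Gaussian problem $\nu$ and every finite $n\ge1$,
\[
R_n^\star(\nu)\asymp\min_{\gamma\ge0}\ \frac1{m(\gamma)}\Big\{n\sum_{i:\Delta_i\le\gamma}\Delta_i+\Phi(\gamma)+H(\gamma)\Big\}.
\]
\end{theorem}

\appendix
\section{Proof of Theorem~\ref{th:finite}}

\emph{Upper bound.} Fix $\gamma$, and let $g$ be the average of the $m(\gamma)$ smallest gaps. Run Policy 1 on the rewards increased by $2g$, with $\eta=1/2$ and $p_k=(H_k(\gamma)+H_{k-1}(\gamma))/(2H(\gamma))$. If $H(\gamma)=0$, take all weights equal to zero.

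At least $m(\gamma)/2$ arms have a nonnegative shifted mean. The proof of Lemma~\ref{lem:visits} applies with these arms in place of the optimal ones. So every other arm is visited at most $6/m(\gamma)$ times in expectation.

The arms with $\Delta_i\le4g$ cost at most $4ng$ in total. An arm with $4g<\Delta_i\le\gamma$ costs at most $6n\Delta_i/m(\gamma)$. Every remaining arm has a shifted gap in $[\Delta_i/2,\Delta_i]$, whose scale is $k(\Delta_i)$ or $k(\Delta_i)+1$. By \eqref{eq:length}, these arms cost at most $C(\Phi(\gamma)+H(\gamma))/m(\gamma)$ in total.

\medskip\noindent\emph{Lower bound.} Fix a symmetric policy, and set
\[
\gamma_0=2R_n/n,\qquad\gamma=\max\{\gamma_0,n^{-1/2}\},\qquad\theta=1/m(\gamma_0)\ge1/m(\gamma).
\]
The arms with gap above $\gamma_0$ receive at most $n/2$ pulls in expectation. Hence some arm $j$ has $\Delta_j\le\gamma_0$ and $\E_\nu N_j\ge n\theta/2$.

Let $\Delta_i>\gamma_0$, and let $s$ be a positive integer with $s=1$ or $s\Delta_i^2\le1/2$. Stop as soon as $i$ or $j$ is selected for the $s$-th time. Let $\tilde N_i,\tilde N_j\le s$ be their numbers of selections, and let $\nu'$ be $\nu$ with these two arms exchanged. The divergence between the stopped laws is at most $\E_\nu[\tilde N_i+\tilde N_j]/(4s)$, and $\E_{\nu'}\tilde N_i=\E_\nu\tilde N_j$ by symmetry. Applying \eqref{eq:dp} to $\tilde N_i/s$ gives $\E_\nu\tilde N_j\le5\E_\nu\tilde N_i$. Thus
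\begin{equation}\label{eq:swap}
\E_\nu\min\{N_j,s\}\le\E_\nu[\tilde N_i+\tilde N_j]\le6\E_\nu N_i .
\end{equation}
For $s\le n$ the left side is at least $s\theta/2$. The largest admissible $s\le n$ therefore gives $\E_\nu N_i\ge c\theta\min\{n,1+\Delta_i^{-2}\}$. The arms with $\Delta_i\le\gamma_0$ contribute at most $n\gamma_0=2R_n$ to the left side below, so
\begin{equation}\label{eq:first}
\theta\Big\{n\sum_{i:\Delta_i\le\gamma}\Delta_i+\sum_{i:\Delta_i>\gamma}\Big(\Delta_i+\frac1{\Delta_i}\Big)\Big\}\le CR_n .
\end{equation}

It remains to bound the entropy. Let $i$ be a cheap arm with $\Delta_i>u\gamma$, and take $s=s_i$, which is admissible. Since $n\Delta_i^2\ge u^2$, the right side of \eqref{eq:swap} is at most $12n\theta/u\le n\theta/4$. As $N_j\le\min\{N_j,s\}+n\one\{N_j\ge s\}$, we get $\P_\nu(N_j\ge s)\ge\theta/4$. Here $V\le2u^{-4}$, and by \eqref{eq:swap} the divergence is at most $6u\theta$. Lemma~\ref{lem:small} yields
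\[
\theta/4\le\P_\nu(\tilde N_i=s)+\P_\nu(\tilde N_j=s)=\P_\nu(\tilde N_i=s)+\P_{\nu'}(\tilde N_i=s)\le3\P_\nu(N_i\ge s)+\theta/u .
\]
With \eqref{eq:markov}, this gives $\P_\nu(N_i\in W_i)\ge\theta/20$.

We finish with the two-arm modification of \cite{AKL26,YZZ26}. Let $h$ be the cheap arm with the largest gap, and let $Q=\P_{\nu^h}$. Exchanging the labels $i$ and $h$ in $\nu^h$ gives a problem whose divergence from $\nu$ is at most
\[
\tfrac12\Delta_i^2\E_\nu N_i+\tfrac12(\Delta_h-\Delta_i)^2\E_\nu N_h\le2u\theta .
\]
By symmetry and \eqref{eq:dp}, $Q(N_h\in W_i)\ge c\theta e^{-40u}$. On the other hand, $Q(N_h\ge s_h)\le Cu^5\theta$ by \eqref{eq:dp} and \eqref{eq:markov}. Sum over one arm $i$ per scale, and add the $C\log u$ scales that meet $(\gamma,u\gamma]$. The cheap arms with $\Delta_i>\gamma$ then lie in at most $Ce^{41u}$ scales.

Let $\kappa(k)$ be the smallest $\kappa_i$ among the arms of scale $k$ with $\Delta_i>\gamma$. We have shown that $\sum_ke^{-42\kappa(k)}\le C$, and Gibbs' inequality gives
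\[
\sum_kH_k(\gamma)\log\frac{H(\gamma)}{H_k(\gamma)}\le42\sum_{i:\Delta_i>\gamma}\frac{\kappa_i}{\Delta_i}+CH(\gamma)\le\frac{21R_n}\theta+CH(\gamma).
\]
Together with \eqref{eq:first} and $\theta\ge1/m(\gamma)$, this proves the theorem. \qed

\end{document}
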